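\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ho}{\mathrm{H}}

\begin{document}
\title{Potentials for group algebras and Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the torsion-free groups whose group algebra is the completed Jacobi algebra of a potential on a smooth algebra. They are the free products of a free group with fundamental groups of closed orientable aspherical Seifert manifolds over orientable bases. It follows that the fundamental group algebra of a closed orientable 3-manifold has such a potential if and only if every prime summand carries a circle action without fixed points. The potentials are explicit, and exhibit the character stacks of all ranks as global critical loci. No completion is needed when every Seifert invariant $(a,b)$ satisfies $b\equiv\pm1 \bmod a$.
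\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a smooth noncommutative algebra over $\Cp$, and let $W\in F$. The \textit{Jacobi algebra} of the potential $W$ is the quotient
\[
\Jac(F,W):=F/(\partial W)
\]
by the ideal of cyclic derivatives of $W$. Its stack of $n$-dimensional representations is the critical locus of the function $\tr(W)$ on the smooth stack $\Rep_n(F)$, for every $n$. Presentations of this kind are the input for the cohomological Hall algebras and the motivic Donaldson--Thomas invariants of \cite{KS}.
\smallbreak
The fundamental group algebra of a closed orientable aspherical 3-manifold is 3-Calabi--Yau, and Ginzburg conjectured that it comes from a potential \cite[Conj.6.2.1]{Gi}. Davison disproved this in \cite{Da12}. He showed that such a presentation forces the group algebra to contain a nontrivial central unit, which rules out hyperbolic manifolds, and he conjectured that potentials do exist for circle bundles \cite[Conj.7.1.1]{Da12}. For $\Sigma_g\times S^1$ they are provided by brane tilings \cite{Da12,Da16}. Mistry \cite{Mi} states the three-dimensional case of Davison's conjecture for Seifert fibrations, and treats mapping tori of finite order automorphisms of surfaces. All of these examples have Euler number zero. This leaves the problem of saying exactly which 3-manifolds, and more generally which groups, admit a potential. We solve it for closed orientable 3-manifolds and for torsion-free groups, in the second of the following two senses.

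\begin{definition}\label{maindef}
Let $A=F/J$ with $F$ smooth, and let $W\in F$. We call $(F,W)$ a \textit{strict potential} for $A$ if $J=(\partial W)$, and an \textit{adic potential} for $A$ if $J=(\partial W)+J^2$.
\end{definition}

A strict potential is adic. The adic condition says that $A$ is the quotient of the $J$-adic completion of $F$ by the closure of $(\partial W)$. For path algebras completed at the ideal of arrows, this way of forming Jacobi algebras is the one used in \cite{DWZ,VdB}. In our situation the completion loses no representations of $A$: the whole of $\Rep_n(A)$ is the critical locus of $\tr(W)$ on a Zariski open substack of $\Rep_n(F)$ (Proposition \ref{crit}).
\smallbreak
Let $g\geq0$, and let $(a_1,b_1),\ldots,(a_k,b_k)$ be pairs of coprime integers with $a_i\geq1$ and $2-2g-\sum_i(1-1/a_i)\leq0$. We call
\begin{equation}\label{Seif}
G=\Big\langle u_1,v_1,\ldots,u_g,v_g,x_1,\ldots,x_k,h\ \Big|\ h\text{ central},\ x_i^{a_i}=h^{b_i},\ \Pi=h\Big\rangle
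\end{equation}
a \textit{Seifert group}, where
\[
\Pi:=u_1v_1u_1^{-1}v_1^{-1}\cdots u_gv_gu_g^{-1}v_g^{-1}\,x_1\cdots x_k.
\]
These are the fundamental groups of the closed orientable aspherical Seifert manifolds with orientable base orbifold \cite{Or}.

\begin{theorem}\label{main}
Let $G$ be a torsion-free group. Then $\Cp[G]$ has an adic potential if and only if $G$ is a free product of a finitely generated free group and finitely many Seifert groups.
\end{theorem}

No manifold or finiteness hypothesis is placed on $G$. The theorem says in particular that a torsion-free group with a potential of either kind is a 3-manifold group.

\begin{corollary}\label{mfd}
Let $M$ be a closed connected orientable 3-manifold. Then $\Cp[\pi_1(M)]$ has an adic potential if and only if every prime summand of $M$ admits a circle action without fixed points. In that case there is one pair $(F,W)$ such that, for every $n$, the stack of rank $n$ local systems on $M$ is the critical locus of $\tr(W)$ on an open substack of $\Rep_n(F)$.
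\end{corollary}

For a large class of Seifert groups, with no condition on the Euler number, the potential is strict and has a simple form.

\begin{theorem}\label{strict}
Let $G$ be a Seifert group with $b_i\equiv\pm1\bmod a_i$ for all $i$. Then $G$ has a presentation \eqref{Seif} in which every $b_i=\pm1$, and for this presentation
\[
W=\Pi-\sum_{i=1}^k\frac{x_i^{a_ib_i}}{a_ib_i}\ \in\ \Cp\langle u_j^{\pm1},v_j^{\pm1},x_i^{\pm1}\rangle
\]
is a strict potential for $\Cp[G]$. The Ginzburg dg algebra of $W$ is quasi-isomorphic to $\Cp[G]$.
\end{theorem}

For the remaining Seifert groups we construct only adic potentials, so we do not prove the strict form of Davison's conjecture for all Seifert fibrations.
\smallbreak
As with the brane tiling potentials of \cite{Da12,Da16}, the derivatives of $\Pi$ identify cyclic rotations of a word, and this makes the fibre central. The new ingredient in the construction is a local potential for a singular fibre of arbitrary type, obtained from the Euclidean algorithm for quantum integers. For the converse we show that adic potentials pass to free factors. We then extract a central unit from a potential on a one-ended group, following the idea of \cite{Da12}, and recognise the group with a theorem of Bowditch \cite{Bo}.

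\section{Noncommutative Differentials and Hessians}\label{background}
Algebras are unital and defined over $\Cp$. For an algebra $A$ we write $A^e=A\otimes A^{\mathrm{op}}$ and $\Omega^1A=\ker(A\otimes A\to A)$, with universal derivation $d$. For bimodules $M$ and $M'$, the space $M\otimes_{A^e}M'$ is the quotient of $M\otimes M'$ by the relations $ma\otimes m'=m\otimes am'$ and $am\otimes m'=m\otimes m'a$. We set $M^\vee=\Hom_{A^e}(M,A\otimes A)$, a bimodule via the inner structure on $A\otimes A$. If $P$ is finitely generated and projective, then $M\otimes_{A^e}P=\Hom_{A^e}(P^\vee,M)$.
\smallbreak
An algebra $F$ is \textit{smooth} if it is finitely generated and $\Omega^1F$ is a projective bimodule. We use the following facts from \cite{CQ}.
\begin{enumerate}
\item Homomorphisms out of a smooth algebra lift along surjections with nilpotent kernel.
\item The algebras $\Cp[t]$ and $\Cp[t^{\pm1}]$ are smooth, and so are group algebras of finite groups.
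\item The bimodule $\Omega^1(A_1*A_2)$ is the direct sum of the bimodules induced from $\Omega^1A_1$ and $\Omega^1A_2$. In particular free products of smooth algebras are smooth.
\item If $A=F/J$, there is an exact sequence of $A$-bimodules
\begin{equation}\label{conormal}
0\to N\xrightarrow{\ d\ }P\to\Omega^1A\to0,\qquad N:=J/J^2,\quad P:=A\otimes_F\Omega^1F\otimes_FA.
\end{equation}
\end{enumerate}

Let $F$ be smooth and $W\in F$. The element $1\otimes dW$ of $F\otimes_{F^e}\Omega^1F$ is a bimodule map $(\Omega^1F)^\vee\to F$, and the ideal $(\partial W)$ is by definition its image. If $F$ is a free product of algebras $\Cp[t]$ and $\Cp[t^{\pm1}]$, then $\Omega^1F$ is free on the $dt$, and $1\otimes dW=\sum_t\partial_tW\otimes dt$. Here an occurrence $\alpha t\beta$ of $t$ in a word contributes $\beta\alpha$ to $\partial_t$, and an occurrence $\alpha t^{-1}\beta$ contributes $-t^{-1}\beta\alpha t^{-1}$.
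\smallbreak
Suppose that $A=F/J$ and $(\partial W)\subset J$. Then $1\otimes dW$ lies in the subspace $J\otimes_{F^e}\Omega^1F$, and we denote its image in $N\otimes_{A^e}P$ by $\delta(W)$. Applying the two maps in \eqref{conormal} to $\delta(W)$ gives elements
\[
\Hess(W)\in P\otimes_{A^e}P,\qquad T(W)\in N\otimes_{A^e}\Omega^1A.
\]
We also regard $\delta(W)$ and $\Hess(W)$ as maps $P^\vee\to N$ and $P^\vee\to P$. The potential is adic if and only if $\delta(W)$ is surjective, that is, if and only if
\begin{equation}\label{criterion}
P^\vee\xrightarrow{\ \Hess(W)\ }P\longrightarrow\Omega^1A\longrightarrow0\quad\text{is exact.}
\end{equation}

\begin{lemma}\label{natural}
Let $A=F/J=F'/J'$ with $F$ and $F'$ smooth, and let $f\colon F\to F'/J'^3$ be a homomorphism over $A$. Suppose that $(\partial W)\subset J$, and that $W'\in F'$ lifts $f(W)$. Then $(\partial W')\subset J'$. Moreover $f$ induces a morphism between the sequences \eqref{conormal} for $F$ and $F'$, equal to the identity on $\Omega^1A$, which takes $\delta(W)$ to $\delta(W')$.
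\end{lemma}
\begin{proof}
Put $\overline F=F'/J'^3$ and $E=F'/J'^2$. The bimodule $\Omega^1\overline F$ is the quotient of $\overline F\otimes_{F'}\Omega^1F'\otimes_{F'}\overline F$ by $d(J'^3)$. Since $d(J'^3)$ vanishes in $P'$, the map $f$ induces $P\to P'$, and it clearly induces a compatible map $N\to N'$. For $e\in E$ and $r_1,r_2,r_3\in J'$ we have
\[
e\otimes d(r_1r_2r_3)=r_2r_3e\otimes dr_1+r_3er_1\otimes dr_2+er_1r_2\otimes dr_3=0
\]
in $E\otimes_{F'^e}\Omega^1F'$. So $f$ induces a map
\[
F\otimes_{F^e}\Omega^1F\longrightarrow E\otimes_{\overline F^e}\Omega^1\overline F=E\otimes_{F'^e}\Omega^1F'.
\]
It takes $1\otimes dW$ to $1\otimes dW'$. It takes $J\otimes_{F^e}\Omega^1F$ into $N'\otimes_{F'^e}\Omega^1F'=N'\otimes_{A^e}P'$, which is a subspace because $\Omega^1F'$ is projective. Both assertions follow.
\end{proof}

The next statement is the usual symmetry of the Hessian, see \cite{Gi}.

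\begin{lemma}\label{symmetric}
If $(\partial W)\subset J$, then $\Hess(W)$ is invariant under exchange of the two tensor factors. Equivalently, $\Hess(W)^\vee=\Hess(W)$.
\end{lemma}
\begin{proof}
If $F$ is a free algebra, then $\Hess(W)=\sum_td(\partial_tW)\otimes dt$. For a word this expression is a sum over ordered pairs of distinct letters, so it is symmetric.

In general, choose a surjection $L\to F$ from a finitely generated free algebra, and let $J_L$ be the preimage of $J$. Lift $F\to F/J^3$ to $s\colon F\to L/J_L^3$, and lift $s(W)$ to $W_L\in L$. Lemma \ref{natural} for $s$ gives $(\partial W_L)\subset J_L$. The same lemma for $L\to F/J^3$ shows that $\Hess(W)$ is the image of the symmetric element $\Hess(W_L)$.
\end{proof}

\begin{proposition}\label{crit}
Let $(F,W)$ be an adic potential for $A$. Then $\Rep_n(A)$ is open and closed in the critical locus of $\tr(W)$ on $\Rep_n(F)$, and the $A$-modules form a Serre subcategory of the category of $\Jac(F,W)$-modules.
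\end{proposition}
\begin{proof}
The critical locus is $\Rep_n(\Jac(F,W))$ by \cite[Sec.2.3]{Gi}. The kernel $I$ of $\Jac(F,W)\to A$ satisfies $I=I^2$. In the coordinate ring of the representation scheme of $\Jac(F,W)$, the matrix entries of elements of $I$ therefore generate an idempotent ideal. The ring is Noetherian, so this ideal is generated by an idempotent, which proves the first claim. An extension of two modules killed by $I$ is killed by $I^2=I$, which proves the second.
\end{proof}

\section{Potentials for Seifert Groups}\label{construction}
We begin by normalising the presentation \eqref{Seif}. Replacing $x_i$ by $x_ih^m$ changes $b_i$ by $ma_i$, and changes the power of $h$ in the relation $\Pi=h$. That power can be restored by adding pairs $(1,\pm1)$. So we may assume that $k\geq1$, and that each pair $(a,b)=(a_i,b_i)$ satisfies
\begin{equation}\label{normal}
b=\pm1\qquad\text{or}\qquad2\leq b\leq a-2,
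\end{equation}
with $b=\pm1$ whenever $b\equiv\pm1\bmod a$.

The abelian group generated by $x$ and $h$ subject to $x^a=h^b$ is infinite cyclic, with a generator $y$ such that $x=y^b$ and $h=y^a$. Hence
\begin{equation}\label{Seif2}
G=\big\langle u_j,v_j,y_i\ \big|\ \Pi u_j=u_j\Pi,\ \ \Pi v_j=v_j\Pi,\ \ \Pi=y_i^{a_i}\big\rangle,
\end{equation}
where $x_i=y_i^{b_i}$ is substituted in $\Pi$.
\smallbreak
Let $R=\Cp[\xi_1^{\pm1},\xi_2^{\pm1}]$, and let $R^+\subset R$ be the subring of symmetric Laurent polynomials. For $m\geq1$ put $[m]=(\xi_1^m-\xi_2^m)/(\xi_1-\xi_2)\in R^+$.

\begin{lemma}\label{Euclid}
Let $b,c\geq2$ be coprime. There is a symmetric matrix $Q=(Q_{ij})_{0\leq i,j\leq m}$ with entries in $R^+$ such that
\[
[c]\det Q-[b]\det Q'
\]
is a unit of $R$. Here $Q'$ is obtained from $Q$ by deleting the row and column with index $0$, and the empty determinant is $1$.
\end{lemma}
\begin{proof}
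We have $R^+=\Cp[p^{\pm1}][s]$, with $s=\xi_1+\xi_2$ and $p=\xi_1\xi_2$. Viewed as a polynomial in $s$, a nonzero homogeneous element of $R^+$ has as leading coefficient a scalar multiple of a power of $p$, which is a unit. So we can divide with remainder among homogeneous elements. Set $f_{-1}=[b]$ and $f_0=[c]$, and run the Euclidean algorithm in the form
\[
f_{i+1}=q_if_i-f_{i-1},\qquad q_i\in R^+,\quad\deg_sf_{i+1}<\deg_sf_i.
\]
The last nonzero term $f_{m+1}$ divides $[b]$ and $[c]$. These have no common zero in $(\Cp^*)^2$, since at such a point $\xi_1/\xi_2\neq1$ would be both a $b$th and a $c$th root of unity. So $f_{m+1}$ is a unit. As $f_0$ is not a unit, $m\geq0$.

Let $Q$ be the tridiagonal matrix with diagonal $q_0,\ldots,q_m$ and with $1$ in the adjacent entries. The leading principal minors of $Q$ and $Q'$ satisfy the same recursion as the $f_i$. By induction $f_{m+1}=[c]\det Q-[b]\det Q'$.
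\end{proof}

The next proposition gives the contribution of a single fibre.

\begin{proposition}\label{block}
Let $(a,b)$ be a coprime pair satisfying \eqref{normal}. There exist an algebra $F_{a,b}=\Cp[x^{\pm1}]*F^\circ$, with $F^\circ$ a finite free product of algebras $\Cp[t]$ and $\Cp[t^{\pm1}]$, a surjection $\rho\colon F_{a,b}\to\Cp[y^{\pm1}]$, and an element $S\in F_{a,b}$, with the following properties.
\begin{enumerate}
\item We have $\rho(x)=y^b$ and $\rho(x\,\partial_xS)=y^a$.
\item Let $K=\ker\rho$, and let $K_0$ be the ideal generated by the $\partial_tS$, for $t$ among the generators of $F^\circ$. Then $K=K_0+K^2$.
\end{enumerate}
If $b=\pm1$ we may take $F^\circ=\Cp$ and $S=x^{ab}/(ab)$, so that $K=0$.
\end{proposition}
\begin{proof}
The case $b=\pm1$ is immediate. Otherwise put $c=a-b$, and take $Q$ from Lemma \ref{Euclid}. Let
\[
F^\circ=\Cp\langle y^{\pm1},\lambda,z_1,\ldots,z_m\rangle,\qquad z_0:=\lambda-y^c.
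\]
Define $\rho$ by $x\mapsto y^b$, $y\mapsto y$ and $z_i\mapsto0$ for $0\leq i\leq m$. Then $K$ is generated by $x-y^b$ and $z_0,\ldots,z_m$.

Let $R$ act on $F_{a,b}$ by $\xi_1^i\xi_2^j\cdot\phi=y^i\phi y^j$, and write $(Qz)_i=\sum_jQ_{ij}\cdot z_j$. Set
\[
S=\lambda(x-y^b)+\frac ba\,y^a-\frac12\sum_{i=0}^mz_i\,(Qz)_i.
\]
For $q\in R^+$ the elements $\phi\,(q\cdot\psi)$ and $(q\cdot\phi)\,\psi$ agree modulo commutators. Differentiating the factor $y^l$ in $\phi y^l$ contributes $[l]\cdot\phi$ to $\partial_y$. Also $[b]\cdot y^c=b\,y^{a-1}$. Therefore
\begin{align*}
\partial_xS&=\lambda,\\
\partial_\lambda S&=x-y^b-(Qz)_0,\\
\partial_{z_i}S&=-(Qz)_i\qquad(1\leq i\leq m),\\
\partial_yS&\equiv[c]\cdot(Qz)_0-[b]\cdot z_0\pmod{K^2}.
\end{align*}
The terms omitted in the last line come from differentiating the entries of $Q$, and each contains two of the $z_i$.

The first line gives (1), and the other three show that $K_0\subset K$. The last two lines express $\partial_yS,-\partial_{z_1}S,\ldots,-\partial_{z_m}S$ modulo $K^2$ in terms of $z_0,\ldots,z_m$ by a matrix over $R$. Its determinant is $[c]\det Q-[b]\det Q'$, so it is invertible. The action of $R$ preserves two-sided ideals, and hence every $z_i$ lies in $K_0+K^2$. By the second line, so does $x-y^b$.
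\end{proof}

\begin{proposition}\label{existence}
Let $G$ be a Seifert group, presented so that \eqref{normal} holds. Let $S_i\in F_{a_i,b_i}$ be given by Proposition \ref{block}, with $x$ and $y$ renamed $x_i$ and $y_i$. Then
\[
F=\Cp\langle u_j^{\pm1},v_j^{\pm1}\rangle*F_{a_1,b_1}*\cdots*F_{a_k,b_k},\qquad W=\Pi-\sum_{i=1}^kS_i
\]
is an adic potential for $\Cp[G]$. It is strict if every $b_i=\pm1$.
\end{proposition}
\begin{proof}
Let $K\subset F$ be the ideal generated by the kernels of the maps $\rho$. Then $F/K$ is the group algebra of the free group on the $u_j,v_j,y_i$. Let $J\supset K$ be the kernel of the resulting map $F\to\Cp[G]$. We claim that
\begin{equation}\label{claim}
J=K+(\partial_{u_j}W,\ \partial_{v_j}W,\ \partial_{x_i}W).
\end{equation}
Write $\Pi=t_1\cdots t_l$ as a word in the letters $u_j^{\pm1},v_j^{\pm1},x_i$. Let $\Pi_r$ be its cyclic rotation beginning with $t_r$, so that $\Pi_{r+1}=t_r^{-1}\Pi_rt_r$. For a generator $t$ we have
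\[
t\,\partial_t\Pi=\sum_{t_r=t}\Pi_r-\sum_{t_r=t^{-1}}\Pi_{r+1}.
\]

Suppose that $uvu^{-1}v^{-1}$ occupies the positions $r,\ldots,r+3$. The relation $\partial_uW=0$ reads $\Pi_r=\Pi_{r+3}$, and says that $\Pi_r$ commutes with $uvu^{-1}$. The relation $\partial_vW=0$ reads $\Pi_{r+1}=\Pi_{r+4}$. Given the first relation it becomes $u^{-1}\Pi_ru=v\Pi_rv^{-1}$, and says that $\Pi_r$ commutes with $uv$. Since $uvu^{-1}$ and $uv$ generate the same group as $u$ and $v$, the two relations together say that $\Pi_r$ commutes with $u$ and $v$. They also imply $\Pi_{r+4}=\Pi_r$. By induction on $j$, the relations $\partial_{u_j}W=\partial_{v_j}W=0$ are equivalent to $\Pi$ commuting with all $u_j$ and $v_j$, and they imply $\Pi_{4g+1}=\Pi$.

Modulo $K$, the relation $\partial_{x_i}W=0$ reads $\Pi_{4g+i}=y_i^{a_i}$. This element commutes with $x_i=y_i^{b_i}$, so it equals the next rotation. By induction on $i$ these relations are equivalent, given the earlier ones, to $\Pi=y_i^{a_i}$ for all $i$. We have recovered \eqref{Seif2}, which proves \eqref{claim}.

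By Proposition \ref{block}(2) the remaining derivatives of $W$ lie in $K$, and generate it modulo $K^2$. Thus $J=(\partial W)+K^2=(\partial W)+J^2$. If every $b_i=\pm1$, then $K=0$.
\end{proof}

\begin{example}
The fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$ is $\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle$. Its group algebra is the Jacobi algebra of
\[
xyz-x^2/2-y^3/3-z^7/7\ \in\ \Cp\langle x^{\pm1},y^{\pm1},z^{\pm1}\rangle.
\]
Potentials of a similar shape on free algebras are studied in \cite{EG}.
\end{example}

\begin{example}\label{five}
For $(a,b)=(5,3)$ we have $[2]^2-[3]=\xi_1\xi_2$. So we may take $m=0$ and $Q=([2])$, and modulo commutators
\[
S=\lambda(x-y^3)+\tfrac35\,y^5-y(\lambda-y^2)^2.
\]
\end{example}

\section{Potentials and Free Products}

\begin{proposition}\label{free}
The algebra $\Cp[G_1*G_2]$ has an adic potential if and only if $\Cp[G_1]$ and $\Cp[G_2]$ both have one.
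\end{proposition}
\begin{proof}
Write $A_i=\Cp[G_i]$ and $A=A_1*A_2$. Suppose that $(F_i,W_i)$ is an adic potential for $A_i=F_i/J_i$. The kernel of $F_1*F_2\to A$ is generated by $J_1$ and $J_2$. By fact (3) of Section \ref{background}, the ideal $(\partial(W_1+W_2))$ is generated by $(\partial W_1)$ and $(\partial W_2)$. So $W_1+W_2$ is an adic potential, and it is strict if both $W_i$ are.
\smallbreak
Conversely, let $(F,W)$ be an adic potential for $A=F/J$. Then $A$ is finitely generated, and so are the groups $G_i$. Compose $F\to A$ with the retraction $A\to A_1$ sending $G_2$ to $1$, and let $J_1\supset J$ be the kernel. Let $N_1$ and $P_1$ be the terms of \eqref{conormal} for $A_1=F/J_1$, and let $H_1\colon P_1^\vee\to P_1$ be the corresponding Hessian of $W$. It is obtained from the Hessian over $A$ by base change. So \eqref{criterion} and fact (3) give
\[
\operatorname{coker}H_1=A_1\otimes_A\Omega^1A\otimes_AA_1=\Omega^1A_1\oplus(A_1\otimes V\otimes A_1),
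\]
where $V=\Cp\otimes_{A_2}\Omega^1A_2\otimes_{A_2}\Cp$ is finite dimensional. The first component of $P_1\to\operatorname{coker}H_1$ is the map in \eqref{conormal}.

Lift a basis of $V$, viewed inside the second summand, to elements $\ell_1,\ldots,\ell_l\in P_1$. They map to zero in $\Omega^1A_1$, so $\ell_i=dr_i$ for some $r_i\in J_1$. Let $\theta_i\in P_1^\vee$ be the coordinates of the map $P_1\to A_1\otimes V\otimes A_1$. Then $\theta_i(\ell_j)=\delta_{ij}\,1\otimes1$ and $\theta_i\circ H_1=0$. By Lemma \ref{symmetric} it follows that $H_1(\theta_i)=0$.

Put $W'=W+\frac12\sum_ir_i^2$. Then $(\partial W')\subset J_1$, and the Hessian of $W'$ over $A_1$ is
\[
H'=H_1+\sum_i\ell_i\otimes\ell_i.
\]
We have $H'(\theta_i)=\ell_i$, and $H'-H_1$ takes values in the sub-bimodule generated by the $\ell_i$. Hence the image of $H'$ is generated by the image of $H_1$ and the $\ell_i$. This is the kernel of $P_1\to\Omega^1A_1$, so $(F,W')$ is an adic potential for $A_1$ by \eqref{criterion}. The same argument applies to $A_2$.
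\end{proof}

\section{The Central Unit of a Potential}
In this section $G$ is a finitely generated group with one end, $A=\Cp[G]$, and $(F,W)$ is an adic potential for $A=F/J$. For a bimodule $M$ let $M^{\mathrm{ad}}$ denote $M$ with $G$ acting by conjugation. Recall the natural isomorphisms
\[
\Ext^i_{A^e}(A,M)\cong\Ho^i(G,M^{\mathrm{ad}}),\qquad\Tor_i^{A^e}(A,M)\cong\Ho_i(G,M^{\mathrm{ad}}).
\]
Let $\iota\colon P\to A\otimes A$ be the composite of $P\to\Omega^1A$ with the inclusion.

\begin{proposition}\label{duality}
The sequence
\begin{equation}\label{resolution}
0\to A\otimes A\xrightarrow{\ \iota^\vee\ }P^\vee\xrightarrow{\ \Hess(W)\ }P\xrightarrow{\ \iota\ }A\otimes A
\end{equation}
is a resolution of $A$ by finitely generated projective bimodules. In particular $G$ is of type $FP$ over $\Cp$, and there are isomorphisms $\Ho^i(G,V)\cong\Ho_{3-i}(G,V)$, natural in the $\Cp[G]$-module $V$.
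\end{proposition}
\begin{proof}
By \eqref{criterion} the sequence is exact at $P$, and the cokernel of $\iota$ is $A$. So its last three terms begin a projective resolution of $A$. By Lemma \ref{symmetric} the first three nonzero terms are the dual of the last three. It follows that \eqref{resolution} is a complex, with homology $\Ext^0_{A^e}(A,A\otimes A)$ at the left hand copy of $A\otimes A$ and $\Ext^1_{A^e}(A,A\otimes A)$ at $P^\vee$. The module $(A\otimes A)^{\mathrm{ad}}$ is free, and a finitely generated group with one end has no cohomology in degrees $0$ and $1$ with free coefficients. So both groups vanish.

Applying $-\otimes_A\Cp$ gives a finite resolution of the trivial module by finitely generated projectives. Since \eqref{resolution} is self-dual, $\Ext^i_{A^e}(A,M)\cong\Tor^{A^e}_{3-i}(A,M)$ naturally in $M$. Take for $M$ the module $V$ with the trivial right action.
\end{proof}

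The next proposition is a form of Davison's obstruction \cite{Da12}. He derives it from the exactness of the Calabi--Yau structure on a Ginzburg dg algebra. We give a direct computation, which applies to adic potentials.

\begin{proposition}\label{unit}
There is a central unit of $\Cp[G]$ in which the coefficient of $1\in G$ is zero.
\end{proposition}
\begin{proof}
Dimension shifting along \eqref{conormal} and along $0\to\Omega^1A\to A\otimes A\to A\to0$ identifies
\begin{equation}\label{Hopf}
\HH_3(A)=\Tor^{A^e}_3(A,A)\cong\Tor^{A^e}_1(N,A)\cong\ker\big(N\otimes_{A^e}\Omega^1A\to N\big).
\end{equation}
The centre $Z(A)$ acts on the Tor groups through their second argument.

We first show that $T(W)$ lies in this kernel and generates it over $Z(A)$. By Proposition \ref{duality} there is a projective resolution
\[
0\to A\otimes A\xrightarrow{\ \iota^\vee\ }P^\vee\xrightarrow{\ \delta(W)\ }N\to0.
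\]
It gives a $Z(A)$-linear identification
\[
\Tor_1^{A^e}(N,A)=\ker\big(A\to\Hom_{A^e}(P,A)\big)=Z(A).
\]
The projection $P\to\Omega^1A$, viewed as an element of $P^\vee\otimes_{A^e}\Omega^1A$, is a lift of $T(W)$. Its image in $P^\vee\otimes_{A^e}(A\otimes A)=P^\vee$ is $\iota=\iota^\vee(1\otimes1)$. Hence $T(W)$ lies in the kernel in \eqref{Hopf}, and under the comparison of the two computations of $\Tor_1^{A^e}(N,A)$ it corresponds to $\pm1\in Z(A)$.
\smallbreak
Next consider the decomposition
\[
\HH_3(A)=\Ho_3(G,A^{\mathrm{ad}})=\bigoplus_C\Ho_3(G,\Cp[C])
\]
over the conjugacy classes $C$ of $G$, see \cite{Bu}. We show that the component of $T(W)$ at $C=\{1\}$ vanishes.

Choose a surjection $\Phi\to G$ from a free group with finite basis $\{t_i\}$. Put $F'=\Cp[\Phi]$ and $J'=\ker(F'\to A)$. Since $F$ is smooth, there is a homomorphism $F\to F'/J'^3$ over $A$. Lemma \ref{natural} gives $W'\in F'$ with $(\partial W')\subset J'$, such that $T(W')$ and $T(W)$ define the same class in $\HH_3(A)$.

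The algebra $F'$ is graded by $G$, and $J'$ is homogeneous. So the exact sequences used in \eqref{Hopf} for $F'$ are graded by $G$, and tensor products of graded bimodules over $F'^e$ or $A^e$ are graded by conjugacy classes. The grading induced on $\HH_3(A)$ is the one above, as one sees from the bar resolution. The component of $W'$ at the trivial class has the form
\[
W_1'=\sum_wc_ww,\qquad w\in\ker(\Phi\to G).
\]
By homogeneity $(\partial W_1')\subset J'$, and the component that we want to compute is $T(W_1')$. In $F'\otimes_{F'^e}\Omega^1F'$ we have
\[
1\otimes dW_1'=\sum_wc_w(w-1)\otimes w^{-1}dw+\sum_wc_w\,1\otimes w^{-1}dw.
\]
The map $w\mapsto1\otimes w^{-1}dw$ is a homomorphism from $\Phi$ to an additive group. So the second sum equals $\sum_in_it_i^{-1}\otimes dt_i$ for some $n_i\in\Cp$. The left hand side and the first sum lie in $J'\otimes_{F'^e}\Omega^1F'$, so $n_it_i^{-1}\in J'$, and every $n_i$ is zero. Each $dw$ maps to $d1=0$ in $\Omega^1A$. Therefore $T(W_1')=0$.
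\smallbreak
Finally, Proposition \ref{duality} gives an isomorphism $\Ho_3(G,A^{\mathrm{ad}})\cong\Ho^0(G,A^{\mathrm{ad}})=Z(A)$. By naturality it is $Z(A)$-linear and respects the decomposition by conjugacy classes. The image of $T(W)$ generates $Z(A)$, so it is a unit, and its coefficient at $1$ is zero.
\end{proof}

\begin{corollary}\label{centre}
If $G$ is also torsion-free, then the centre of $G$ is nontrivial.
\end{corollary}
\begin{proof}
The unit of Proposition \ref{unit} and its inverse are supported on the subgroup $\Delta$ of elements with finitely many conjugates. In a torsion-free group $\Delta$ is abelian \cite[Ch.4]{Pa}. Every unit in the group algebra of a torsion-free abelian group is a scalar multiple of a group element. So our unit is $\kappa h$ with $\kappa\in\Cp^*$, where $h$ is central and $h\neq1$.
\end{proof}

\section{The Classification}
We use the following theorem of Bowditch \cite{Bo}. Let $\Gamma$ be a group of type $FP_2$ over a field $\mathbb F$, and suppose that $\Ho^2(\Gamma,\mathbb F[\Gamma])$ contains a one-dimensional $\Gamma$-invariant subspace. Then $\Gamma$ has a subgroup of finite index that is the fundamental group of a closed aspherical surface. By Nielsen realisation (\cite{Ke}; the Euclidean case is classical), such a group acts properly discontinuously and cocompactly by isometries on the Euclidean or the hyperbolic plane.

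\begin{proposition}\label{oneend}
Let $G$ be a finitely generated torsion-free group with one end. If $\Cp[G]$ has an adic potential, then $G$ is a Seifert group.
\end{proposition}
\begin{proof}
By Corollary \ref{centre} there is an infinite cyclic central subgroup $Z_0\subset G$. The quotient $\overline G=G/Z_0$ is of type $FP_2$ over $\Cp$, because $G$ is and $Z_0$ is finitely generated. The group $\Ho^q(Z_0,\Cp[G])$ is $\Cp[\overline G]$ for $q=1$, and is zero otherwise. So the Lyndon--Hochschild--Serre spectral sequence and Proposition \ref{duality} give
\[
\Ho^2(\overline G,\Cp[\overline G])\cong\Ho^3(G,\Cp[G])\cong\Ho_0(G,\Cp[G])=\Cp.
\]
By the results just recalled, $\overline G$ maps with finite kernel onto a discrete cocompact group $\Gamma$ of isometries of the Euclidean or hyperbolic plane.

The kernel $Z$ of $G\to\Gamma$ is torsion-free and contains $Z_0$ with finite index, so it is infinite cyclic. Conjugation by $G$ fixes $Z_0$ pointwise, and hence $Z$ is central. Since $\Ho_i(\Gamma,\Cp)=0$ for $i>2$, we get $\Ho_2(\Gamma,\Cp)\cong\Ho_3(G,\Cp)$, and this is $\Cp$ by Proposition \ref{duality}. So $\Gamma$ preserves orientation, and it has a presentation
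\[
\langle u_j,v_j,x_i\mid x_i^{a_i}=1,\ \Pi=1\rangle
\]
in which $x_i$ has order $a_i$ and $2-2g-\sum_i(1-1/a_i)\leq0$.

Let $h$ generate $Z$. Lifting the generators presents $G$ by relations saying that $h$ is central, $x_i^{a_i}=h^{b_i}$ and $\Pi=h^e$, for some integers $b_i$ and $e$. If $l>1$ divided both $a_i$ and $b_i$, then $x_i^{a_i/l}h^{-b_i/l}$ would be a nontrivial torsion element. So the pairs are coprime. After adding pairs $(1,\pm1)$ we may assume that $e=1$, which gives \eqref{Seif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group algebra of a finitely generated free group is smooth, so it has the potential $0$. Together with Propositions \ref{existence} and \ref{free}, this shows that the groups in the statement have adic potentials.

Conversely, suppose that $\Cp[G]$ has an adic potential. Then $G$ is finitely generated. By the theorems of Grushko and Stallings \cite{St}, a finitely generated torsion-free group is the free product of a finitely generated free group and finitely many groups with one end. Each one-ended factor has an adic potential by Proposition \ref{free}, and so is a Seifert group by Proposition \ref{oneend}.
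\end{proof}

\begin{proof}[Proof of Corollary \ref{mfd}]
The last assertion follows from Proposition \ref{crit}. For the first, Proposition \ref{free} allows us to assume that $M$ is prime. By the sphere theorem and the work of Perelman \cite{MT}, $M$ is then $S^1\times S^2$, a spherical space form, or irreducible and aspherical.

In the first two cases $\Cp[\pi_1(M)]$ is smooth, and $M$ has a circle action without fixed points. For a space form this holds because a finite group of isometries acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$, see \cite{Sc1}.

In the third case $\pi_1(M)$ is torsion-free with one end, so it has an adic potential if and only if it is a Seifert group. By \cite{Sc2}, a closed orientable irreducible 3-manifold with the same fundamental group as an aspherical Seifert manifold is homeomorphic to it. So the condition is that $M$ is Seifert fibred over an orientable base. For orientable $M$ this is equivalent to the existence of a circle action without fixed points \cite{Or}.
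\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
The normalisation and the strictness of $W$ were established in Section \ref{construction}. The Ginzburg dg algebra $D$ is obtained from $F$ by freely adjoining a generator $t^*$ of degree $-1$ for each generator $t$, and a generator $\tau$ of degree $-2$. The differential sends $t^*$ to $\partial_tW$ and $\tau$ to $\sum_t[t,t^*]$. Thus $\Ho^0(D)=A:=\Cp[G]$.

The bimodule $\Omega^1D$ is free on the differentials of these generators. Hence $A\otimes^{\mathbf L}_DA$ is computed, up to signs, by the complex \eqref{resolution}, and $A\to A\otimes_D^{\mathbf L}A$ is a quasi-isomorphism by Proposition \ref{duality}. So the kernel $I$ of $D\to A$ satisfies $I\otimes_D^{\mathbf L}A\simeq0$. If $I$ had a highest nonzero cohomology group $\Ho^{-l}(I)$, then $\Ho^{-l}(I\otimes_D^{\mathbf L}A)=\Ho^{-l}(I)\otimes_AA$ would be nonzero. Therefore $I$ is acyclic.
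\end{proof}

\section{Conclusion and further directions}
The necessary condition in Theorem \ref{main} applies in particular to strict potentials, and for some classes of groups it is also sufficient for them. The hypothesis of Theorem \ref{strict} is automatic when all $a_i\in\{1,2,3,4,6\}$, and so it holds whenever the base orbifold is Euclidean. Consequently the group algebra of a torsion-free virtually solvable group $G$ is a Jacobi algebra, with no completion, if and only if $G$ is trivial, infinite cyclic, or a Seifert group with Euclidean base.
\smallbreak
For other singular fibres the potential of Proposition \ref{block} can have extra critical points. In Example \ref{five}, with $z=\lambda-y^2$, the exact derivative is $\partial_yS=yzy-z^2$. This forces $z=0$ in the completion. Without completion it also has the solution $z=y^2$, so that $K_0\neq K$. By Proposition \ref{crit} such solutions lie in components of the critical locus disjoint from the character stack.

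\begin{question}
Does the group algebra of every Seifert group have a strict potential?
\end{question}

A positive answer would make Theorem \ref{main} and Corollary \ref{mfd} true for strict potentials as well.

\end{document}
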